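\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\defc}{defc}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\TI}{TI}
\newcommand{\tail}{\text{\sc tail}}
\newcommand{\NU}{\text{\sc nu}}
\newcommand{\mind}{\mathrm{min}_{\Delta}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sx}{\mathsf{x}}
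\newcommand{\sy}{\mathsf{y}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\ptn}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Chain decompositions of $q,t$-Catalan numbers:\\
global chains for all partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Li, and Loehr conjectured that the partitions of deficit $k$ split into
infinite chains $\C_\mu$, indexed by the partitions $\mu$ of $k$, that are
closed under a successor map and come in opposite pairs refining the symmetry
$\Cat_n(q,t)=\Cat_n(t,q)$. Such chains were known for $k\leq 11$ and for some
special families. Han, Lee, Li, and Loehr also built them for flagpole
partitions, assuming that certain smaller chains exist. We prove the global
chain conjecture for every $k$. We also prove that every partition indexes a
chain with all of the basic, local, and extra structure required in the
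flagpole construction. The proofs place each partition at a lattice point and
rest on three properties of the resulting counts. These come from the
compositional shuffle theorem, from an identity for nested Dyck vectors, and
from the cohomology of Quot schemes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article solves the existence problem for the chain decompositions of
$q,t$-Catalan numbers studied in \cite{LLL18,HLLL20,HLLL22}. For an integer
partition $\gamma$, let $\dinv(\gamma)$ count the cells whose arm minus leg is
$0$ or $1$. The \emph{deficit} of $\gamma$ is
$\defc(\gamma)=|\gamma|-\dinv(\gamma)$, and $\mind(\gamma)$ is the least $n$
such that $\gamma$ fits inside $\Delta_n=\ptn{n-1,\ldots,1,0}$. For a set $\C$
of partitions, put
\[
 \Cat_{n,\C}(q,t)=\sum_{\gamma\in\C:\ \mind(\gamma)\leq n}
 q^{\binom n2-|\gamma|}t^{\dinv(\gamma)}.
\]
Taking all partitions gives the $q,t$-Catalan number $\Cat_n(q,t)$. Taking the
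set $\Def(k)$ of partitions of deficit $k$ gives its terms of degree
$\binom n2-k$.

\subsection{Global Chains}

The \emph{successor map} $\NU_1$ sends a partition $\gamma$ of length $\ell$
with $\gamma_1\leq\ell+2$ to $\ptn{\ell+1,\gamma_1-1,\ldots,\gamma_\ell-1}$. It
preserves deficit and raises dinv by $1$. Its orbits in $\Def(k)$ consist of
one infinite orbit $\tail(\mu)$ for each partition $\mu$ of $k$, together with
many finite fragments. The \emph{global chain conjecture}
\cite[Conj.~2.2]{HLLL20}, which is drawn from \cite[Conj.~6.9]{LLL18}, says
that these pieces can be joined in a symmetric way.

\begin{conjecture}\label{conj:global}
For each $k\geq0$, there is an involution $\mu\mapsto\mu^*$ on the partitions
of $k$ and a decomposition of $\Def(k)$ into disjoint sequences
$\C_\mu=(c_\mu(i):i\geq\ell(\mu^*))$ such that:
\\ (a)~$\dinv(c_\mu(i))=i$;
\\ (b)~$\C_\mu$ contains $\tail(\mu)$ and is closed under $\NU_1$;
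\\ (c)~$\Cat_{n,\C_\mu}(q,t)=\Cat_{n,\C_{\mu^*}}(t,q)$ for all $n$
(the \emph{opposite property}).
\end{conjecture}

\subsection{Earlier Work}

Lee, Li, and Loehr \cite{LLL18} found the chains for $k\leq9$, for one-row
partitions, and for a family of two-row partitions. Han, Lee, Li, and Loehr
\cite{HLLL20} introduced local chains and reached $k\leq11$. The closest work
to ours is their paper \cite{HLLL22}. It extends $\NU_1$ by a second map
$\NU_2$, which lengthens each tail to a second-order tail $\tail_2(\mu)$. It
also lists four groups of conditions on chains: basic, local, and extra
required structure, and the $amh$-hypotheses. Its main theorem builds chains
satisfying these conditions for a (generalized) flagpole partition $\mu$,
provided that suitable smaller chains are available. Doing so for every $\mu$
is the goal stated in \cite[\S6.1]{HLLL22}.

The symmetry of $\Cat_n(q,t)$ itself now has bijective proofs. Hawkes first
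treated large ranges of the deficit \cite{Haw1,Haw2} and then all Dyck paths
\cite{Haw3}. Baek, Hwang, La, and Yang \cite{BHLY} gave a second bijection.
Both general bijections use the involution principle and work with one $n$ at a
time. Conjecture~\ref{conj:global} asks for a single decomposition that serves
for all $n$ and respects $\NU_1$. To our knowledge it was open for every
$k\geq12$.

\subsection{Chains for All Partitions}

We prove the following results.
\begin{itemize}
\item Theorem~\ref{thm:closed} proves Conjecture~\ref{conj:global} for all $k$.
The chains also have the local structure, satisfy the $amh$-hypotheses, and
contain the second-order tails.

\item Theorem~\ref{thm:full} gives chains for all partitions that satisfy
\emph{all} the conditions of \cite{HLLL22}. No flagpole hypothesis and no
assumption about smaller chains is needed.

\item Corollary~\ref{cor:count} shows that exactly
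$C_{\lfloor n/2\rfloor}C_{\lceil n/2\rceil}$ of the latter chains contribute to
$\Cat_n(q,t)$, where $C_r$ is the $r$th Catalan number.
\end{itemize}

The construction is not recursive. We attach to each partition a point of the
plane that $\NU_1$ moves one step to the right. A chain is then a succession of
horizontal runs, and its opposite is obtained by reflecting the endpoints of
these runs in the diagonal. Section~\ref{sec:positions} states three counting
theorems about these endpoints. Section~\ref{sec:chains} builds the chains from
them, and Section~\ref{sec:proofs} proves the counting theorems.

Two limitations should be noted. First, the construction involves arbitrary
choices and uses a theorem on the operator $\nabla$. So it is not a new
bijective proof of $q,t$-symmetry, and our $\mu^*$ need not agree with that of
\cite{HLLL22}. Second, the chains of Theorem~\ref{thm:full} may depart from
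$\NU_1$ at partitions with $\dinv\leq k-2$. The conditions of \cite{HLLL22}
allow this. We do not know whether a single family of chains can always satisfy
both theorems.

\section{Preliminaries on Dyck Vectors, Successor Maps, and Required Structure}

\subsection{Dyck Vectors and Successor Maps}

For a list $v$ of integers, $\area(v)$ is the sum of the entries, $\dinv(v)$ is
the number of $i<j$ with $v_i-v_j\in\{0,1\}$, and $n_c(v)$ is the number of
entries equal to $c$. The lists $v^+$, $v^-$, and $v^{+j}$ arise by adding $1$,
$-1$, and $j$ to each entry. We write $c^r$ for $r$ copies of $c$.

A list $v$ of length $n\geq1$ with $v_1=0$ and $v_{i+1}\leq v_i+1$ represents
the partition $[v]$ whose $i$th part is $n-i-v_{n+1-i}$. Thus $[v]=[0v^+]$. If
all entries are nonnegative, $v$ is a \emph{Dyck vector}, and then
$|[v]|=\binom n2-\area(v)$ and $\dinv([v])=\dinv(v)$. We also count the empty
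list as a Dyck vector. A Dyck vector is \emph{binary} or \emph{ternary} if its
entries are at most $1$ or $2$, respectively. Its \emph{leader} is the largest
$\ell$ such that it begins with $01\cdots\ell$. The shortest Dyck vector
representing $\gamma$ is called \emph{reduced} and has length $\mind(\gamma)$.

A partition is \emph{final} if it is outside the domain of $\NU_1$, and
\emph{initial} if it is outside the image. We use the following facts from
\cite[\S\S2.4--2.6, 3.1, 3.2]{HLLL22}.

\begin{proposition}\label{prop:known}
(a)~Let $v$ be a Dyck vector of length $n\geq2$ with leader $\ell$. Then $[v]$
is final iff $\ell>v_n+2$. Otherwise $\NU_1([v])$ is obtained by deleting the
first $\ell$ and appending $\ell-1$. A nonzero $[v]$ is initial iff $\ell<v_n$.
\\ (b)~The map $\NU_2$ sends certain final partitions injectively to initial
partitions. On representatives with entries in $\{-1,0,1,2\}$, it is given by
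\begin{align*}
 \NU_2([012^hX(-1)^{h-1}])&=[0^h1X1^h]
   &&(h\geq2,\ X\text{ not ending in }-1),\\
 \NU_2([012^hX(-1)^{h}])&=[0^{h+1}X01^h]
   &&(h\geq1,\ X\text{ not beginning with }2).
\end{align*}
The union $\NU$ of $\NU_1$ and $\NU_2$ is injective, preserves deficit, and
raises dinv by $1$.
\\ (c)~If $\mu$ has $r_i$ parts equal to $i$ and largest part $p\geq1$, then
$\TI(\mu)=[001^{r_1}01^{r_2}\cdots01^{r_p}]$ is initial and has deficit
$|\mu|$. Its $\NU_1$-orbit $\tail(\mu)$ is infinite. All but finitely many
members of $\Def(k)$ lie in these tails.
\\ (d)~Let $\tail_2(\mu)$ be the full $\NU$-orbit through $\TI(\mu)$. Each of
its members has the form $[A]$ or $[AB^-]$ for ternary Dyck vectors $A$ and $B$.
\end{proposition}

For $k=0$, the only chain is $\Def(0)=\tail(\ptn0)$, the $\NU_1$-orbit of the
zero partition, and it is its own opposite \cite{LLL18}. So we construct chains
only for $k\geq1$.

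\subsection{Required Structure}\label{subsec:required}

We restate the conditions of \cite[\S5]{HLLL22}. Suppose we have an involution
$\mu\mapsto\mu^*$ on the partitions of $k$ and sequences
$\C_\mu=(c_\mu(i):i\geq\ell(\mu^*))$. The \emph{profile} of $\C_\mu$ is the
sequence of values $\mind(c_\mu(i))$. Cut it into maximal weakly increasing
\emph{blocks}. Say that there are $N$ blocks, and that the $i$th one starts at
index $a_i$ with exactly $m_i+1$ copies of $h_i$. Stars denote the same data
for $\C_{\mu^*}$.
\begin{itemize}
\item[(B)] \emph{Basic structure.} The $\C_\mu$ partition $\Def(k)$, we have
$\dinv(c_\mu(i))=i$, and $\C_\mu$ ends with $\tail(\mu)$.
\item[(L)] \emph{Local structure.} We have $a_N=\dinv(\TI(\mu))$. The $i$th
block is a prefix of $h_i^{m_i+1}(h_i+1)^{h_i}(h_i+2)^{h_i+1}\cdots$ that
contains $h_i+1$.
\item[(H)] \emph{The $amh$-hypotheses.} We have $N^*=N$, $h^*_{N+1-i}=h_i$,
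$m^*_{N+1-i}=m_i$, and $a_i+m_i+k+a^*_{N+1-i}=\binom{h_i}2$.
\end{itemize}
The \emph{extra structure} consists of four more conditions.
\begin{itemize}
\item[(E1)] The list $h_1,\ldots,h_N$ weakly decreases and then weakly increases.
\item[(E2)] For $i<N$, no value in the $i$th block exceeds $1+\max(h_i,h_{i+1})$.
\item[(E3)] We have $\mind(c_\mu(i))<\mind(c_\mu(i+1))$ iff the reduced vector
of $c_\mu(i)$ begins with $00$.
\item[(E4)] $\C_\mu$ contains $\tail_2(\mu)$.
\end{itemize}

\section{Positions of Partitions}\label{sec:positions}

\subsection{Rank and Slack}

The reduced vector of a nonzero partition has a second $0$. Cutting just before
it writes the vector uniquely as $0A^+B$, where $A$ and $B$ are Dyck vectors
and $B$ is nonempty. Every such pair occurs.

\begin{definition}
Write $(B|A)=[0A^+B]$. Let $j=\len(B)$, $b=\len(A)$, and $m=j+b$, so that
$\mind(B|A)=m+1$. The \emph{rank} and \emph{slack} of $\gamma=(B|A)$ are
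\[ \rk(\gamma)=\binom m2+j,\qquad \delta(\gamma)=\area(A)+\area(B). \]
The \emph{position} of $\gamma$ is $(\dinv(\gamma),\delta(\gamma))$. We call
$\gamma$ \emph{ternary} if both $A$ and $B$ are ternary.
\end{definition}

Since $1\leq j\leq m$, the rank determines $j$, $b$, and $m$. If $A$ is
nonempty, then $(B|A)=[AB^-]$. So all members of $\tail_2(\mu)$ are ternary, by
Proposition~\ref{prop:known}(d).

\begin{lemma}\label{lem:pairs}
(a)~$\rk(\gamma)=\dinv(\gamma)+\delta(\gamma)+\defc(\gamma)$. Also
$\mind(\gamma)\leq n$ iff $\rk(\gamma)\leq\binom n2$.
\\ (b)~$\dinv(B|A)=\dinv(BA)+n_0(B)$.
\\ (c)~$\NU_1(B|\emptyset)=(0|B)$. If $A$ is nonempty with leader $\ell$, then
$(B|A)$ is final iff $\ell>B_j+1$. Otherwise $\NU_1$ moves the first $\ell$ in
$A$ to the end of $B$.
\\ (d)~$\NU_1$ raises rank by $1$ and preserves slack. Moreover, $\NU_1(\gamma)$
is ternary iff $\gamma$ is.
\end{lemma}
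\begin{proof}
The vector $0A^+B$ has area $\delta+b$, so
$|\gamma|=\binom{m+1}2-\delta-b=\rk(\gamma)-\delta$. This gives (a). For (b),
the first $0$ pairs with the zeros of $B$. An entry $a+1$ of $A^+$ pairs with
an entry $c$ of $B$ iff $c-a\in\{0,1\}$. Part (c) restates
Proposition~\ref{prop:known}(a), and (d) follows from (c).
\end{proof}

Fix $k\geq1$. Let $\D(d,e)$ be the finite set of partitions in $\Def(k)$ at
position $(d,e)$. We call $d+e+k$ the rank of this position, and we define
\[ \kappa(d,e)=|\D(d,e)|-|\D(d-1,e)|. \]
Let $F_{j,b}=\sum q^{\delta(\gamma)}t^{\dinv(\gamma)}$, summed over all
$\gamma=(B|A)$ with $\len(B)=j$ and $\len(A)=b$. Suppose $(d,e)$ has rank
$\binom m2+j$, where $1\leq j\leq m$, and put $b=m-j$. If $j=1$, then $\NU_1$ is
a bijection from $\D(d-1,e)$ to $\D(d,e)$, so $\kappa(d,e)=0$. If $j\geq2$, then
\begin{equation}\label{eq:kappa}
 \kappa(d,e)=[q^et^d]\,(F_{j,b}-tF_{j-1,b+1}).
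\end{equation}

\subsection{Three Counting Theorems}

The theorems in this subsection are proved in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:sym}
For $j\geq2$ and $b\geq0$, the polynomial $F_{j,b}-tF_{j-1,b+1}$ is symmetric in
$q$ and $t$. Hence $\kappa(d,e)=\kappa(e,d)$.
\end{theorem}

\begin{definition}
A pair of Dyck vectors $(I,O)$ of lengths $l\geq0$ and $u\geq l+2$ is
\emph{nested} if $O$ begins with $01$ and $O_{i+2}\geq I_i+2$ for
$1\leq i\leq l$. Put
\[ I*O=O_1O_2\,I_1O_3\,I_2O_4\cdots I_lO_{l+2}\,O_{l+3}\cdots O_u. \]
Let $P_{l,u}=\sum q^{\area(I*O)}t^{\dinv(I*O)}$, summed over the nested pairs
with these lengths.
\end{definition}

\begin{theorem}\label{thm:sign}
For $j\geq2$ and $b\geq0$,
\[ F_{j,b}-tF_{j-1,b+1}=\begin{cases}
 tP_{b,j} & \text{if }j\geq b+2,\\
 0 & \text{if }j=b+1,\\
 -tP_{j-1,b+1} & \text{if }j\leq b.\end{cases} \]
This remains true if every sum is restricted to pairs of ternary vectors, or if
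every sum is restricted to the other pairs.
\end{theorem}

\begin{example}
We have $F_{2,2}=t^8+qt^6+qt^5+q^2t^4$ and
$F_{1,3}=t^7+qt^5+qt^4+q^2t^3+q^3t^2$. So $F_{2,2}-tF_{1,3}=-q^3t^3$. The only
nested pair of lengths $1$ and $3$ is $(0,012)$, and $0*012=0102$ has area $3$
and dinv $2$.
\end{example}

Define the \emph{middle rank} $s_m=\binom m2+\lceil m/2\rceil$.

\begin{theorem}\label{thm:mono}
Let $g_m(k,e)$ be the number of partitions with rank $s_m$, deficit $k$, and
slack $e$. Then $g_m(k,e)\leq g_{m+1}(k,e)$ for all $m\geq1$, and $g_m(k,e)=0$
if $e>k$.
\end{theorem}

\section{Constructing Global Chains Indexed by All Partitions}\label{sec:chains}

\subsection{Statement of Results}

\begin{theorem}\label{thm:closed}
For every $k\geq1$, there are an involution $\mu\mapsto\mu^*$ and chains
$\C_\mu$ that are closed under $\NU_1$ and satisfy (B), (L), (H), (E3), (E4),
and the opposite property. In particular, Conjecture~\ref{conj:global} is true.
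\end{theorem}

\begin{theorem}\label{thm:full}
For every $k\geq1$, there are an involution $\mu\mapsto\mu^*$ and chains
$\C_\mu$ that satisfy (B), (L), (H), (E1)--(E4), and the opposite property.
Moreover, $c_\mu(i+1)=\NU_1(c_\mu(i))$ whenever $i\geq k-1$ and $c_\mu(i)$ is
not final.
\end{theorem}

In the language of \cite[\S6.1]{HLLL22}, Theorem~\ref{thm:full} provides a chain
collection whose index set is the set of all partitions.

\subsection{Outline of Construction}

Fix $k\geq1$. A \emph{run} is a finite or infinite sequence in $\Def(k)$ with
positions $(d,e),(d+1,e),\ldots$. It \emph{starts} at the position of its first
member. If it has a last member, at $(d'-1,e)$ say, then it \emph{stops} at
$(d',e)$. A \emph{run system} is a partition of $\Def(k)$ into runs. At each
position, the number of starts minus the number of stops is $\kappa(d,e)$. We
call the system \emph{tight} if no position has both a start and a stop.

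In a tight system, the starts and the stops are each symmetric under
$(d,e)\mapsto(e,d)$, by Theorem~\ref{thm:sym}. By Theorem~\ref{thm:sign},
\begin{equation}\label{eq:where}
\begin{array}{l}
\text{every start has rank in }\bigl(s_m,\binom{m+1}2\bigr]\text{ for some }m,\\[3pt]
\text{every stop has rank in }\bigl[\binom m2+2,s_m\bigr]\text{ for some }m.
\end{array}
\end{equation}
These two facts are enough to join the runs into opposite chains with the local
structure (\S\ref{subsec:assemble}). Condition (E4) requires some care in
choosing the runs and the reflections (\S\S\ref{subsec:admissible}
and~\ref{subsec:reflect}). Conditions (E1) and (E2) require cutting and
rejoining some runs, which Theorem~\ref{thm:mono} makes possible
(\S\ref{subsec:exchange}).

\begin{example}
The known chain $\C_{\ptn{61}}$ in \cite[\S1]{HLLL22} consists of runs starting
at $(3,11)$, $(5,7)$, $(9,4)$, and $(27,2)$. The runs of its opposite
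$\C_{\ptn{331}}$ start at the reflected positions $(2,27)$, $(4,9)$, $(7,5)$,
and $(11,3)$.
\end{example}

\subsection{Admissible Run Systems}\label{subsec:admissible}

For $j\geq1$ and a ternary Dyck vector $E=01X$, define
\[ R_j(E)=(0^j\,|\,012^jX). \]
These are the ternary partitions at which $\NU_2$ changes the slack.

\begin{lemma}\label{lem:nu2}
Let $\gamma$ be ternary and final.
\\ (a)~If $\gamma=R_j(E)$ and $m=2j+\len(E)$, then the reduced vector of
$\NU_2(\gamma)$ is ternary of length $m$, begins with $00$, and ends with $01$
or $11$. So $\NU_2(\gamma)$ has rank $\binom m2$.
\\ (b)~Otherwise, $\NU_2(\gamma)$ is ternary and has the same slack as $\gamma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pairs}(c), $\gamma=(B0^v\,|\,012^uX)$ with $u,v\geq1$, where
$B$ does not end in $0$ and $X$ does not begin with $2$. Thus
$\gamma=[012^uXB^-(-1)^v]$. Proposition~\ref{prop:known}(b) gives
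\[ \NU_2(\gamma)=\begin{cases}
 [0^{v+1}12^{u-v-1}XB^-1^{v+1}] & \text{if }u>v,\\
 [0^{u+1}XB^-(-1)^{v-u}01^u] & \text{if }u\leq v.\end{cases} \]
Case (a) occurs exactly when $B$ is empty and $u\geq v$, and then the claim is
visible from these formulas. Otherwise the two outputs are
$(B2^{v+1}\,|\,0^{v+1}12^{u-v-1}X)$ and $(B0^{v-u}12^u\,|\,0^{u+1}X)$, which
have the slack of $\gamma$.
\end{proof}

Next we prepare runs that will be opposite to the $\NU_2$-steps in
Lemma~\ref{lem:nu2}(a). For $j\geq1$ and any Dyck vector $Z$ beginning with
$01$, put
\begin{align*}
 S_j(Z)&=[0011\cdots(j-1)(j-1)Z^{+j}],\\
 T_j(Z)&=(01\cdots(j-1)\,|\,01\cdots(j-1)Z^{+j}).
\end{align*}
The first formula iterates the operation $Z\mapsto00Z^+$ used in the antipode
map of \cite[\S6.6]{HLLL22}. The partition $S_j(Z)$ is initial. For
$1\leq i\leq j$, Lemma~\ref{lem:pairs}(c) gives
\[ \NU_1^i(S_j(Z))=
 (01\cdots(i-1)\,|\,01\cdots(i-1)\,i\,i\cdots(j-1)(j-1)Z^{+j}). \]
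For $i=j$ this is $T_j(Z)$, which is final. We call the $\NU_1$-orbit from
$S_j(Z)$ to $T_j(Z)$ a \emph{mirror run}. It is ternary iff $j=1$ and $Z$ is
binary, and in that case $T_1(Z)$ has the form $R_1(E)$.

Call all the partitions $R_j(E)$ and $T_j(Z)$ \emph{reserved}. If $(B|A)$ is
reserved, then $(B,A)$ is nested. In both families,
\begin{equation}\label{eq:reserved}
 \dinv(B*A)=\dinv(B|A).
\end{equation}
Indeed, consider the pairs of entries that differ by $1$, with the larger one
first, that are not both in $A$. For $R_j(E)$, there are $j$ such pairs in
$B*A$ and none in $BA$, while $n_0(B)=j$. For $T_j(Z)$, there are $j$ in $B*A$
and $j-1$ in $BA$, while $n_0(B)=1$. Now use Lemma~\ref{lem:pairs}(b).

\begin{definition}
A tight run system is \emph{admissible} if:
\\ (a)~in each run, either all members are ternary or none is;
\\ (b)~each $R_j(E)$ ends a run, and every other ternary $\gamma$ is followed in
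its run by $\NU(\gamma)$;
\\ (c)~each $\TI(\mu)$ and each $\NU_2(R_j(E))$ in $\Def(k)$ begins a run;
\\ (d)~each mirror run in $\Def(k)$ is a run of the system.
\end{definition}

\begin{proposition}\label{prop:runs}
There is an admissible run system in which every nonfinal $\gamma$ is followed
by $\NU_1(\gamma)$.
\end{proposition}
\begin{proof}
For each position $(d,e)$, we choose a matching between $\D(d-1,e)$ and
$\D(d,e)$ that covers one of the two sets. These matchings define a tight
system. Let $(d,e)$ have rank $\binom m2+j$, and put $b=m-j$. If $j=1$, use
$\NU_1$.

Let $j\geq2$. First match by $\NU_1$ where it is defined. Then match the ternary
final partitions that are not reserved by $\NU_2$, using
Lemma~\ref{lem:nu2}(b). We complete the matching separately for the two kinds
of partitions, ternary and nonternary.

\emph{Case 1: $j>b$.} No member of $\D(d-1,e)$ is reserved, since reserved
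pairs are nested. By Theorem~\ref{thm:sign}, $\D(d,e)$ has at least as many
members of each kind as $\D(d-1,e)$. So we can extend the matching to cover
$\D(d-1,e)$.

\emph{Case 2: $j\leq b$.} By Theorem~\ref{thm:sign} and \eqref{eq:reserved},
the excess of $\D(d-1,e)$ over $\D(d,e)$ in each kind is at least the number of
its reserved members of that kind. So we can extend the matching to cover
$\D(d,e)$ without using a reserved member of $\D(d-1,e)$.

Conditions (a) and (b) hold, and every reserved partition ends a run. When
$b=0$, the set $\D(d-1,e)$ has no final members, so the matching is just
$\NU_1$. Hence every initial partition $(B|\emptyset)$ begins a run. This
applies to $\TI(\mu)$, $\NU_2(R_j(E))$, and $S_j(Z)$, giving (c) and (d).
\end{proof}

\subsection{Exchanging Long Runs}\label{subsec:exchange}

Call a finite run \emph{long} if $\mind$ increases by at least $2$ from its
first member to its last. Call it \emph{bad} if it is long and stops at a
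position $(d,e)$ with $d\leq e$.

\begin{proposition}\label{prop:exchange}
There is an admissible run system with no bad runs, in which every nonfinal
$\gamma$ with $\dinv(\gamma)\geq k-1$ is followed by $\NU_1(\gamma)$.
\end{proposition}
\begin{proof}
Begin with the system of Proposition~\ref{prop:runs}. Suppose $\rho$ is a bad
run that stops at $(d,e)$, and let its last member have $\mind=m+1$. Consider
all runs having a member of rank $\binom m2$ and slack $e$. Call such a run
\emph{old} if it has a member of rank $s_{m-1}$, and \emph{lasting} if it has a
member of rank $s_m$. By \eqref{eq:where}, there are exactly $g_{m-1}(k,e)$ old
runs and $g_m(k,e)$ lasting runs, and $\rho$ is old but not lasting.
Theorem~\ref{thm:mono} now has two consequences. First, $d\leq e\leq k$, so
there are only finitely many bad runs. Second, some run $\rho'$ is lasting but
not old.

\emph{Step 1.} We show that neither $\rho$ nor $\rho'$ is ternary. Otherwise,
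the member of rank $\binom m2$ in one of them is $[v]$, where $v$ is ternary of
length $m$ and begins with $00$. Here $\area(v)=e$ and
$\dinv(v)\leq d-2\leq e-2$. Writing $n_c=n_c(v)$, we get
\begin{equation}\label{eq:small}
 -2\geq\dinv(v)-\area(v)\geq
 \binom{n_0}2+\frac{n_1(n_1-3)}2+\frac{n_2(n_2-5)}2.
\end{equation}
The last two terms are at least $-1$ and $-3$. So $n_0=2$, and $(n_1,n_2)$ lies
in $\{1,2\}\times\{1,2,3,4\}$ or in $\{3\}\times\{2,3\}$.

On the other hand, $\rho$ has a member of rank $s_{m-1}$, and the slack of any
such partition is at most $\lfloor(m-2)^2/4\rfloor$. Therefore
$n_1+2n_2\leq\lfloor(n_1+n_2)^2/4\rfloor$. Among the ten pairs, only $(3,3)$
satisfies this. Then \eqref{eq:small} is an equality, so $v=00111222$, $m=8$,
$e=9$, and $k=12$. But the only partition of rank $s_7$ and slack $9$ is
$(0123|012)$, whose deficit is $9$. This is a contradiction.

\emph{Step 2.} Cut $\rho$ and $\rho'$ just after rank $\binom m2$, and exchange
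their second parts. The first and last members of runs are unchanged as sets.
No ternary run is affected. No mirror run is affected either, since a mirror
run is neither old nor lasting. So the new system is admissible. The two
partitions whose successors changed have dinv at most $d-2\leq k-2$.

The new run stopping at $(d,e)$ begins where $\rho'$ began, so it is not long.
If $\rho'$ was finite, it was already long, and the other new run stops where
$\rho'$ did. Thus the number of bad runs has dropped by one. Repeat until none
remain.
\end{proof}

\subsection{Reflecting Starts and Stops}\label{subsec:reflect}

\begin{proposition}\label{prop:reflect}
In any admissible system, there is an involution $\alpha$ on the set of all runs
and an involution $\omega$ on the set of finite runs such that:
\\ (a)~if $\rho$ starts at $(d,e)$, then $\alpha\rho$ starts at $(e,d)$;
\\ (b)~if $\rho$ stops at $(d,e)$, then $\omega\rho$ stops at $(e,d)$;
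\\ (c)~if $\rho$ ends with $R_j(E)$, then $\alpha\omega\rho$ begins with
$\NU_2(R_j(E))$.
\end{proposition}
\begin{proof}
\emph{Step 1.} We prescribe some values of $\alpha$ and $\omega$. For $p\geq2$,
Theorems~\ref{thm:sym} and~\ref{thm:sign} show that $tP_{0,p}$ is symmetric. So
there is a length-preserving involution $\theta$ on the Dyck vectors beginning
with $01$ such that $Z=\theta(E)$ satisfies
\[ \area(Z)=\dinv(E)+1,\qquad \area(E)=\dinv(Z)+1. \]
Let $E$ be ternary of length $p$, and put $c=j(j-1)+jp$. By
Lemma~\ref{lem:pairs}(b), runs ending with $R_j(E)$ and $T_j(Z)$ stop at
\[ (\dinv(E)+1+c,\ \area(E)+2j)\quad\text{and}\quad
   (\dinv(Z)+1+2j,\ \area(Z)+c), \]
respectively. These are reflected positions of the same rank. Call them $(d,e)$
and $(e,d)$. It follows that $T_j(Z)$ and $R_j(E)$ have the same deficit. Next,
$\NU_2(R_j(E))$ has dinv $d$, and $S_j(Z)$ has slack $d$. Both have rank
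$\binom{2j+p}2$, so their positions are also reflections of each other.

For each $R_j(E)\in\Def(k)$, let $\omega$ send the run ending with $R_j(E)$ to
the mirror run from $S_j(Z)$ to $T_j(Z)$. Let $\alpha$ send the run beginning
with $\NU_2(R_j(E))$ to the same mirror run. Both partial maps are injective.

\emph{Step 2.} We show that each partial map is compatible with its inverse. The
runs in both domains are ternary. So a conflict is possible only if the mirror
run is ternary, that is, if $j=1$ and $Z$ is binary. Then
\[ \frac{p(p-3)}6\leq\dinv(E)=\area(Z)-1\leq p-2,\qquad
   \dinv(Z)+1=\area(E)\leq2p-3, \]
where the first bound comes from counting pairs of equal entries in $E$. Hence
$p\leq7$. If $p=7$, then $Z=01^6$, whose dinv $15$ is too large. If $p=6$, then
$\area(Z)\geq4$ and $\dinv(Z)\geq8$. This forces $E=012222$, whose dinv $6$ is
too large. Inspection of the cases $p\leq5$ leaves the following possibilities,
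where $R_1(E)=(0|A)$ and $T_1(Z)=(0|A')$.
\[ \begin{array}{c|cccccccc}
 E & 01 & 011 & 012 & 0112 & 0121 & 0122 & 01122 & 01222\\
 Z & 01 & 011 & 010 & 0101 & 0111 & 0110 & 01011 & 01111\\\hline
 A & 012 & 0121 & 0122 & 01212 & 01221 & 01222 & 012122 & 012222\\
 A'& 012 & 0122 & 0121 & 01212 & 01222 & 01221 & 012122 & 012222
\end{array} \]
For $p\leq4$, a Dyck vector of length $p$ beginning with $01$ is determined by
its area and dinv. So $Z=\theta(E)$ does hold in the first six columns. The
table then shows that $\omega$ is an involution wherever its domain and image
overlap. No $Z$ in the table ends in $00$, so $00Z^+$ ends in neither $01$ nor
$11$. By Lemma~\ref{lem:nu2}(a), the domain and image of $\alpha$ are disjoint.

\emph{Step 3.} Adjoin to each partial map its inverse. By tightness and
Theorem~\ref{thm:sym}, equally many unpaired starts remain at $(d,e)$ and at
$(e,d)$, and likewise for stops. Pair these arbitrarily, fixing those on the
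diagonal. Part (c) holds by Step~1.
\end{proof}

\subsection{Proofs of the Main Theorems}\label{subsec:assemble}

Take any admissible system, with $\alpha$ and $\omega$ as in
Proposition~\ref{prop:reflect}. Every $\tail(\mu)$ is a run. By
Proposition~\ref{prop:known}(c), there are no other infinite runs.

\emph{Step 1: the chains.} Define the \emph{successor} of a finite run $\rho$ to
be $\alpha\omega\rho$. If $\rho$ stops at $(d,e)$, then $\omega\rho$ stops at
$(e,d)$, so it starts at $(e',d)$ for some $e'<e$. Thus $\alpha\omega\rho$ starts
at $(d,e')$. In passing from a run to its successor, dinv therefore continues
without a gap and the slack strictly decreases. The successor map is injective,
and a run $\rho$ is not a successor iff $\alpha\rho$ is infinite. Since slack and
dinv are nonnegative, the runs fall into finite lists $\rho_1,\ldots,\rho_N$ in
which $\rho_{i+1}=\alpha\omega\rho_i$ and the runs $\alpha\rho_1$ and $\rho_N$
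are infinite. Let $\C_\mu$ be the concatenation of the list with
$\rho_N=\tail(\mu)$.

\emph{Step 2: the involution.} We have $\alpha\rho_{i+1}=\omega\rho_i$, and the
successor of this run is $\alpha\rho_i$. So $\alpha\rho_N,\ldots,\alpha\rho_1$ is
another of our lists. Define $\mu^*$ by $\alpha\rho_1=\tail(\mu^*)$. Then
$\mu^{**}=\mu$. Since $\TI(\mu^*)$ has slack $\ell(\mu^*)$, the chain $\C_\mu$
starts at dinv $\ell(\mu^*)$. This proves (B). Condition (E4) follows from
admissibility and Proposition~\ref{prop:reflect}(c), because the chains follow
$\NU$ at every ternary partition.

\emph{Step 3: the profile.} Let $\rho_i$ start at $(a_i,\delta_i)$ with a
partition $(B|A)$. Put $h_i=\mind(B|A)$ and $m_i=\len(A)$. Then
\begin{equation}\label{eq:amh}
 a_i+\delta_i+k=\binom{h_i}2-m_i.
\end{equation}
Ranks are consecutive along a run, so the profile of $\rho_i$ is a prefix of
\[ h_i^{m_i+1}(h_i+1)^{h_i}(h_i+2)^{h_i+1}\cdots. \]
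By \eqref{eq:where}, this prefix contains $h_i+1$.

For $i<N$, let $H_i$ be its last value, so that $H_i\geq h_i+1$. The run
$\omega\rho_i$ starts at the same rank as $\rho_{i+1}$ and stops at the same rank
as $\rho_i$. So its profile goes from $h_{i+1}$ to $H_i$, and
$H_i\geq h_{i+1}+1$ as well. Hence the runs $\rho_i$ are exactly the blocks of
the profile of $\C_\mu$. Our notation therefore agrees with
\S\ref{subsec:required}, and (L) holds. The run $\alpha\rho_i$ starts at
$(\delta_i,a_i)$, which has the same rank as $(a_i,\delta_i)$. Together with
\eqref{eq:amh}, this gives (H).

Within a run, $\mind$ increases exactly after the partitions $(B|\emptyset)$,
which are those whose reduced vector begins with $00$. By \eqref{eq:where}, no
run ends with such a partition. This proves (E3).

\emph{Step 4: the opposite property.} We argue as in the staircase lemma of
\cite[\S3.4]{HLLL20}. Since the $\delta_i$ decrease, for every $s$ we have
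\[ \{d:\rk(c_\mu(d))\leq s\}=\bigcup_{i=1}^N\{d:a_i\leq d\leq s-k-\delta_i\}. \]
The same formula holds for $\mu^*$ with $a_i$ and $\delta_i$ interchanged. So
$d\mapsto s-k-d$ exchanges the two sets. Taking $s=\binom n2$ gives the opposite
property.

Applying Steps~1--4 to the system of Proposition~\ref{prop:runs} proves
Theorem~\ref{thm:closed}.

\emph{Step 5: conditions (E1) and (E2).} Now use the system of
Proposition~\ref{prop:exchange}. The runs $\rho_i$ and $\omega\rho_i$ stop at
$(a_{i+1},\delta_i)$ and $(\delta_i,a_{i+1})$. As there are no bad runs, they
cannot both be long. Hence
\begin{equation}\label{eq:top}
 H_i=1+\max(h_i,h_{i+1}),
\end{equation}
which gives (E2). If $h_i<h_{i+1}$, then $\rho_i$ is long, so $a_{i+1}>\delta_i$.
If $h_i>h_{i+1}$, then $\omega\rho_i$ is long, so $a_{i+1}<\delta_i$. Since
$a_{i+1}-\delta_i$ increases with $i$, every descent of $h_1,\ldots,h_N$ precedes
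every ascent. This is (E1), and Theorem~\ref{thm:full} is proved. \qed

\begin{corollary}\label{cor:count}
Take the chains of Theorem~\ref{thm:full} for all $k\geq1$, together with
$\C_{\ptn0}$. For $n\geq1$, exactly $C_{\lfloor n/2\rfloor}C_{\lceil n/2\rceil}$
of them contain a partition that fits inside $\Delta_n$.
\end{corollary}
\begin{proof}
Put $h_{N+1}=\infty$. By \eqref{eq:where} and \eqref{eq:top}, $\rho_i$ has a
member of rank $s_n$ iff $h_i\leq n<h_{i+1}$. By (E1), there is exactly one such
$i$ if $\min_ih_i\leq n$, and there is none otherwise. The chain $\C_{\ptn0}$ has
one member of each positive rank. So the chains in question correspond to the
partitions of rank $s_n$. These are the pairs $(B|A)$ with lengths
$\lceil n/2\rceil$ and $\lfloor n/2\rfloor$.
\end{proof}

\section{The Remaining Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:sym}}

Let $\sh_r$ and $\mathsf e_r$ be the complete and elementary symmetric
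functions. Let $\nabla$ be the Macdonald eigenoperator of Bergeron and Garsia,
which commutes with the interchange of $q$ and $t$. For $p,r\geq1$, put
\[ C_{p,r}=(-1/t)^{p+r-2}\Bigl(\sh_p\sh_r
   +(1-t)\sum_{i=1}^rt^{-i}\sh_{p+i}\sh_{r-i}\Bigr). \]
We need the two-part Catalan case of the compositional shuffle conjecture of
Haglund, Morse, and Zabrocki \cite{HMZ}. It was proved by Garsia, Xin, and
Zabrocki \cite{GXZ}; see \cite{CM} for the full conjecture. It states that
\[ \langle\nabla C_{p,r},\mathsf e_{p+r}\rangle=\sum_vq^{\area(v)}t^{\dinv(v)}, \]
summed over the Dyck vectors $v=0B^+0A^+$ with $B$ and $A$ Dyck vectors of
lengths $p-1$ and $r-1$.

Let $m=j+b$. For $p=j+1$ and $r=b+1$, such a $v$ has area $\delta(B|A)+m$ and
dinv $\dinv(B|A)+1$. So the right side is $q^mtF_{j,b}$. Subtracting term by
term gives
\[ C_{j+1,b+1}-tC_{j,b+2}=(-1)^mt^{1-m}(\sh_{j+1}\sh_{b+1}-\sh_j\sh_{b+2}). \]
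Therefore
\begin{equation}\label{eq:nabla}
 F_{j,b}-tF_{j-1,b+1}=(-qt)^{-m}
 \bigl\langle\nabla(\sh_{j+1}\sh_{b+1}-\sh_j\sh_{b+2}),\mathsf e_{m+2}\bigr\rangle,
\end{equation}
which is symmetric. The claim about $\kappa$ follows from \eqref{eq:kappa}. \qed

\subsection{Proof of Theorem~\ref{thm:sign}}

The argument of $\nabla$ in \eqref{eq:nabla} is zero or, up to sign, a two-row
Schur function. So the signs in Theorem~\ref{thm:sign} are an instance of the
nested path formula conjectured by Loehr and Warrington \cite{LW} and proved in
\cite{BHMPS}. We give a direct proof that keeps track of the entries, since we
need the ternary restriction. The use of $t$-commuting path weights is in the
spirit of \cite{DFK}, and our nested pairs resemble the two-column $P$-tableaux
of \cite{SW}.

Fix $M>j+b+2$. Work in the $\mathbb Z[t]$-algebra generated by $x_0,\ldots,x_M$,
where $x_{i+1}x_i=tx_ix_{i+1}$ and all other pairs commute. Set $x_i=0$ for
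$i>M$. The ordered monomials form a basis. For a word $W$, the product
$x_W=x_{W_1}x_{W_2}\cdots$ is an ordered monomial times $t^c$, where $c$ counts
the pairs $i<i'$ with $W_i=W_{i'}+1$. Let $z$ and $w$ be central variables.

\emph{Step 1: generating series.} Put $G_i(z)=1$ for $i>M$, and define
\[ Y_i(z)=zx_iG_{i+2}(z),\qquad G_i(z)=G_{i+1}(z)-Y_i(z),\qquad H(z)=G_1(z)^{-1}. \]
The polynomial $G_i$ involves only $x_i,x_{i+1},\ldots$. Hence $x_i$ commutes
with $G_a$ for $a\geq i+2$, and
\begin{equation}\label{eq:move}
 G_{i+1}(z)x_i=x_i\bigl(tG_{i+1}(z)+(1-t)G_{i+2}(z)\bigr).
\end{equation}
For $a\leq a'$, telescoping gives
\begin{equation}\label{eq:tele}
 G_{a'}(z)=G_a(z)+z\sum_{a\leq c<a'}x_cG_{c+2}(z).
\end{equation}
Take $a=1$ and multiply by $H(z)$ on the right. By iteration, $G_{a'}(z)H(z)$ is
the sum of $z^{\len(W)}x_W$ over the words $W$ in positive letters, possibly
empty, with $W_1<a'$ and $W_{i+1}\leq W_i+1$. In particular,
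\[ U(z):=Y_0(z)H(z)=\sum_{n\geq1}U_nz^n,\qquad U_n=\sum_{\len(B)=n-1}x_{0B^+}, \]
where $B$ ranges over Dyck vectors.

\emph{Step 2: commutation relations.} We claim that for all $i\geq0$,
\begin{gather}
 G_i(z)G_i(w)=G_i(w)G_i(z),\label{eq:comm}\\
 (w-z)G_{i+1}(z)Y_i(w)=(w-tz)Y_i(w)G_{i+1}(z)+(t-1)wY_i(z)G_{i+1}(w).\label{eq:exch}
\end{gather}
Both are trivial for $i>M$, and we use downward induction. Write $g,g',y,y'$ for
$G_{i+2}(z)$, $G_{i+2}(w)$, $Y_{i+1}(z)$, $Y_{i+1}(w)$. By \eqref{eq:move},
relation \eqref{eq:exch} is $wx_i$ times the relation
\[ (w-z)(g-ty)g'=(w-tz)g'(g-y)+(t-1)zg(g'-y'). \]
Since $gg'=g'g$, this reduces to
\begin{equation}\label{eq:need}
 t(w-z)yg'=(w-tz)g'y+(t-1)zgy'.
\end{equation}
Relation \eqref{eq:exch} for $i+1$, and its image under $z\leftrightarrow w$, read
\[ (w-z)gy'=(w-tz)y'g+(t-1)wyg',\qquad (z-w)g'y=(z-tw)yg'+(t-1)zy'g. \]
So $w-z$ times the right side of \eqref{eq:need} is
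\[ \bigl((t-1)^2zw-(w-tz)(z-tw)\bigr)yg'=t(w-z)^2yg'. \]
This proves \eqref{eq:exch}. It follows that
\begin{multline*}
 (w-z)\bigl(G_{i+1}(z)Y_i(w)+Y_i(z)G_{i+1}(w)\bigr)\\
 =(w-tz)Y_i(w)G_{i+1}(z)+(tw-z)Y_i(z)G_{i+1}(w).
\end{multline*}
The right side is antisymmetric in $z$ and $w$, so the sum in parentheses on the
left is symmetric. By induction, so are $G_{i+1}(z)G_{i+1}(w)$ and
$Y_i(z)Y_i(w)=zwx_i^2gg'$. Expanding $G_i=G_{i+1}-Y_i$ now proves
\eqref{eq:comm}.

\emph{Step 3: a reduction.} Multiply \eqref{eq:exch} for $i=0$ by $U(z)$ on the
left and by $H(z)H(w)$ on the right. With $\Theta=(w-z)G_2(z)G_2(w)$, we obtain
\begin{equation}\label{eq:UU}
 (w-tz)U(z)U(w)=zw\,x_0^2\,\Theta\,H(z)H(w)+(1-t)wU(z)^2.
\end{equation}
For $1\leq a<a'$, define $K(a,a')=zG_{a'}(z)G_a(w)-wG_{a'}(w)G_a(z)$. Write
$\Theta=wG_2(w)G_2(z)-zG_2(z)G_2(w)$, and substitute $G_2=G_1+Y_1$ in the right
factor of each product. Using \eqref{eq:move}, we get
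\[ \Theta=wG_2(w)G_1(z)-zG_2(z)G_1(w)
   +tzw\,x_1\bigl(G_2(w)G_3(z)-G_2(z)G_3(w)\bigr). \]
Since $G_2=G_3-Y_2$, the last factor equals $x_2K(3,4)$. After multiplication by
$H(z)H(w)$, each of the first two terms depends on only one of $z$ and $w$. So
the coefficient of $z^{j+1}w^{b+2}$ in \eqref{eq:UU} gives
\begin{equation}\label{eq:coef}
 U_{j+1}U_{b+1}-tU_jU_{b+2}=t\,x_0^2x_1x_2\,[z^{j-1}w^b]\,K(3,4)H(z)H(w).
\end{equation}

\emph{Step 4: nested pairs.} Expand $G_a$ in terms of $G_1$ by \eqref{eq:tele}.
For $c<a$, the generator $x_c$ commutes with $G_{a'}$, so
\[ K(a,a')=K(1,a')+zw\sum_{1\leq c<a}x_c
   \bigl(G_{a'}(z)G_{c+2}(w)-G_{a'}(w)G_{c+2}(z)\bigr). \]
Now expand $G_{a'}$ in terms of $G_{c+2}$, and use \eqref{eq:comm}. This gives
\[ K(a,a')=K(1,a')+zw\sum_{1\leq c<a}\ \sum_{c+2\leq c'<a'}
   x_cx_{c'}K(c+2,c'+2). \]
Also $K(1,a')H(z)H(w)=zG_{a'}(z)H(z)-wG_{a'}(w)H(w)$, which Step~1 evaluates.
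Iterate the recursion from $K(3,4)$. The successive letters $c$ spell $I^+$ for
a Dyck vector $I$. The letters $c'$, followed by the last word from Step~1,
spell $(O_3O_4\cdots)^+$ for a Dyck vector $O$ beginning with $01$. The
inequalities $c+2\leq c'$ say that $(I,O)$ is nested. Thus
\[ x_1x_2K(3,4)H(z)H(w)=\sum_{(I,O)\text{ nested}}x_{(I*O)^+}
   \bigl(z^{u-1}w^l-z^lw^{u-1}\bigr), \]
where $l=\len(I)$ and $u=\len(O)\geq l+2$. The coefficient of $z^{j-1}w^b$ comes
from $(l,u)=(b,j)$ with a plus sign, or from $(l,u)=(j-1,b+1)$ with a minus sign.

Finally, apply to \eqref{eq:coef} the $\mathbb Z[t]$-linear map
\[ x_0^2x_1^{r_0}x_2^{r_1}\cdots\ \longmapsto\ q^{\sum_iir_i}\,t^{\sum_i\binom{r_i}2}. \]
It sends $x_0^2x_{W^+}$ to $q^{\area(W)}t^{\dinv(W)}$. Since
$x_{0B^+0A^+}=t^{n_0(B)}x_0^2x_{(BA)^+}$, it sends $U_{j+1}U_{b+1}$ to $F_{j,b}$
and $U_jU_{b+2}$ to $F_{j-1,b+1}$. This proves the formula. For the restricted
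versions, first separate the monomials according to whether they contain some
$x_i$ with $i\geq4$. \qed

\subsection{Proof of Theorem~\ref{thm:mono}}

We identify the numbers $g_m(k,e)$ with Betti numbers. The method is a rank two
version of Buryak's description of $q,t$-Catalan numbers by Hilbert schemes
\cite{Bur}. Let $S=\mathbb C[x,y]$ and $\mathfrak m=(x,y)$. Put
$L_a=S/\mathfrak m^{a-1}$ for $a\geq1$ and $L_0=0$, so that
$\dim L_a=\binom a2$. Let $\G(j,b,e)$ be the projective variety of
$e$-dimensional submodules of $L_j\oplus L_b$. Cohomology has rational
coefficients.

\begin{proposition}\label{prop:quot}
Let $j\geq1$, $j-b\in\{0,1\}$, and $\G=\G(j,b,e)$.
\\ (a)~$H^*(\G)$ is generated by the Chern classes of the tautological subbundle.
\\ (b)~For every integer $i$, $\dim H^{2i}(\G)$ is the number of partitions
$(B|A)$ with $\len(B)=j$, $\len(A)=b$, slack $e$, and deficit $e+i$.
\end{proposition}

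The proposition implies Theorem~\ref{thm:mono} as follows. By (b), $g_m(k,e)$ is
the dimension of $H^{2(k-e)}(\G(\lceil m/2\rceil,\lfloor m/2\rfloor,e))$, which
vanishes if $e>k$. Passing from $m$ to $m+1$ raises one of the two lengths by
$1$. Multiplication by $x$ embeds the module $L_a$ in $L_{a+1}$. So the variety
for $m$ embeds in the variety for $m+1$, compatibly with the tautological
subbundles. By (a), restriction in cohomology is surjective. Hence
$g_m(k,e)\leq g_{m+1}(k,e)$.

\begin{proof}[Proof of Proposition~\ref{prop:quot}]
Put $N=\binom j2+\binom b2-e$. We may assume $N\geq0$, since otherwise both $\G$
and the set in (b) are empty. Let $\M$ be the moduli space of framed
torsion-free sheaves of rank $2$ on $\mathbb P^2$ with $c_2=N$. It is the smooth
Nakajima variety of the Jordan quiver with dimension $N$ and framing $2$. We use
the following facts. See \cite[\S3]{NYlect} and \cite[\S2]{NY} for the first
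two, and \cite{MN} for the third.
\begin{itemize}
\item[(i)] There is a projective map from $\M$ to the affine quiver variety
$\M_0$. Its fiber $Q$ over the origin consists of the submodules
$K\subseteq Sf_1\oplus Sf_2$ whose quotient has dimension $N$ and is supported at
the origin. The inclusion $Q\subseteq\M$ is a homotopy equivalence.

\item[(ii)] The torus scaling $x,y,f_1,f_2$ acts on $\M$, and its fixed points
are the monomial submodules $K$. Let $W$ be the character of
$\mathbb Cf_1\oplus\mathbb Cf_2$, and let $V$ be that of the quotient by $K$.
Let $\sx,\sy$ be the characters of $x,y$, and let a bar denote the dual. The
tangent space at $K$ has character
\begin{equation}\label{eq:tangent}
 \mathsf T_K=V\bar W+(\sx\sy)^{-1}\bar VW-(1-\sx^{-1})(1-\sy^{-1})V\bar V.
\end{equation}
In rank one, where $W=1$ and $V$ lists the cells of a partition $\gamma$ with
rows in the $x$ direction, the same expression equals
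$\mathsf T_\gamma=\sum(\sx^{-a-1}\sy^{l}+\sx^{a}\sy^{-l-1})$. This sum is over
the cells of $\gamma$, with arm $a$ and leg $l$.

\item[(iii)] $H^*(\M)$ is generated by the Chern classes of the tautological
bundle. On $Q$, this bundle has fiber $(Sf_1\oplus Sf_2)/K$.
\end{itemize}

\emph{Step 1: cells in $Q$.} Put $p=b+1$ and $r=j$, so that $|p-r|\leq1$. For a
sufficiently small rational $\epsilon>0$, set
\[ \deg x=1,\qquad \deg y=1+\epsilon,\qquad
   \deg f_1=p+\epsilon^2,\qquad \deg f_2=r(1+\epsilon). \]
After clearing denominators, these degrees define a one-parameter subgroup
whose fixed points on $\M$ are those in (ii).

In the quiver description, with loops $B_1,B_2$ and framing maps $I,J$, the
functions on $\M_0$ are generated by traces of nonempty words in $B_1,B_2$ and
by entries of $J\cdot(\text{word})\cdot I$. The latter have degree at least
$\deg x+\deg y-|\deg f_1-\deg f_2|>0$. So the subgroup contracts $\M_0$ to the
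origin. Consequently the points of $\M$ having a limit in the opposite direction
are exactly those of $Q$. The limit of $K\in Q$ is the monomial submodule
$\mathrm{in}(K)$ spanned by the lowest-degree terms of its elements. By the
Bia{\l}ynicki-Birula theorem \cite{BB}, $Q$ is paved by the affine cells on
which $\mathrm{in}(K)$ is constant. The dimension of the cell of a fixed point
$K$ is the number of terms of positive degree in $\mathsf T_K$.

\emph{Step 2: proof of (a).} Let $\Omega$ be the kernel of
$Sf_1\oplus Sf_2\to L_j\oplus L_b$, so that $\G=\{K\in Q:K\supseteq\Omega\}$. Put
$c_0=\deg(x^{p-1}y^{r-1})$. A monomial $x^uy^vf_1$ has degree below $c_0$ if
$u+v\leq r-2$, and above $c_0$ otherwise. A monomial $x^uy^vf_2$ has degree below
$c_0$ if $u+v\leq p-3$, and above $c_0$ otherwise. Hence $\Omega$ is spanned by
the monomials of degree above $c_0$.

Every $K\in Q$ contains all monomials of large degree. By downward induction on
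the degree, $K\supseteq\Omega$ iff $\mathrm{in}(K)\supseteq\Omega$. So $\G$ is a
closed union of cells of $Q$. Its complement is also paved by affine cells, and
therefore $H^*(Q)\to H^*(\G)$ is onto. By (i) and (iii), $H^*(\G)$ is generated
by the Chern classes of the tautological quotient bundle. These are polynomials
in the Chern classes of the subbundle. This proves (a).

\emph{Step 3: proof of (b).} A fixed point $K\in\G$ is a pair of partitions
$\beta\subseteq\Delta_j$ and $\beta'\subseteq\Delta_b$ of total size $N$, where
$\Delta_0$ is empty. Let $\Box$ be the rectangle with $r$ rows of length $p$.
Form $\gamma$ by placing $\beta$ to the right of $\Box$ and $\beta'$ below it.
Then $\gamma=(B|A)$, where $B$ and $A$ are the Dyck vectors of lengths $j$ and
$b$ for $\beta$ and $\beta'$. This is a bijection onto the partitions $(B|A)$
with these lengths and slack $e$.

In \eqref{eq:tangent}, specialize the characters of $f_1$ and $f_2$ to $\sx^p$
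and $\sy^r$. This changes the degree of each tangent weight by at most
$\epsilon^2$. The character of $\gamma$ is now $V_\Box+V$, where
$(1-\sx)(1-\sy)V_\Box=1-W+\sx^p\sy^r$. Substituting $V_\Box+V$ into the rank one
case of \eqref{eq:tangent} yields
\[ \mathsf T_\gamma+\sx^{-p}\sy^{-r}V+\sx^{p-1}\sy^{r-1}\bar V
   =\mathsf T_\Box+\mathsf T_K. \]
Each of the five summands is a sum of monomials. All terms of $V$ have degree
below $c_0$. So the second summand on the left has only negative degrees, and
the third has $N$ terms of positive degree. In particular, no term on the left
has degree $0$. Thus the specialization did not change the sign of any degree in
$\mathsf T_K$.

A cell of $\gamma$ contributes one term of positive degree to $\mathsf T_\gamma$
if $l\geq a+1$ or $a\geq l+2$, and none otherwise. So $\mathsf T_\gamma$ has
$\defc(\gamma)$ such terms. Likewise, since $|p-r|\leq1$, the number for
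$\mathsf T_\Box$ is $\binom r2+\binom{p-1}2=N+e$. The cell of $K$ therefore has
dimension $\defc(\gamma)+N-(N+e)=\defc(\gamma)-e$. This proves (b).
\end{proof}

\end{document}
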